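\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\str}{\mathcal{O}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
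\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spec}{Spec}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\begin{document}
\title{Descent and $L$-series for cubic fourfolds with an associated $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a $K3$ surface over an arbitrary field $K$ whose derived category becomes the Kuznetsov component of a cubic fourfold over the separable closure. We show that the cubic has a compatible model over $K$ if and only if two divisor classes on $S$ are Galois invariant. We compute the Chow motive of this model, hence its $L$-series, and the obstruction to embedding it in $\Ps^5_K$. This extends a theorem of Hulek and Kloosterman to all admissible discriminants and all fields, and no rational point is needed. In characteristic zero we also obtain an equivalence of categories over $K$, and a converse: a cubic fourfold has an associated $K3$ surface over $K$ exactly when it has a Galois invariant class of admissible discriminant.
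\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The $L$-series of a singular $K3$ surface is understood through the work of Shioda--Inose and Livn\'e. Since the middle cohomology of a cubic fourfold resembles that of a $K3$ surface, one would like to transfer such results to cubics. The known correspondences between the two kinds of varieties are mostly transcendental, so the first problem is to decide over which field they exist.

Let $Y$ be a smooth cubic fourfold with hyperplane class $h$. The \emph{discriminant} of an algebraic class $T\notin\Q h^2$ of codimension two is that of the saturation of $\Z h^2+\Z T$. An even integer $d>6$ is \emph{admissible} if it is not divisible by $4$, by $9$, or by an odd prime $p\equiv2\bmod 3$. Hassett \cite{Ha} proved that, over $\C$, these are the discriminants for which $\langle h^2,T\rangle^\perp$ is, up to sign and Tate twist, Hodge isometric to the primitive cohomology of a polarized $K3$ surface $(S,f)$. One then calls $Y$ and $(S,f)$ \emph{associated}. For some admissible $d$ the Fano variety of lines $F(Y)$ of the general such cubic is a Hilbert square $S^{[2]}$. For others, such as $d=74$, it is not even birational to one \cite{Ad}.

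Hulek and Kloosterman \cite{HK} treated the case $F(Y)\cong S^{[2]}_\C$, with $S$ defined over a number field $K$. They assume that $S^{[2]}(K)\neq\emptyset$ and that the line bundle on $S$ determined by the Pl\"ucker class descends to $K$. They conclude that $Y$ and the isomorphism descend, and they express the $L$-series of the cubic through that of $S$.

We work with a weaker relation between $S$ and $Y$. Let
\[\cA_Y=\langle\str_Y,\str_Y(1),\str_Y(2)\rangle^\perp\subset D^b(Y)\]
be the Kuznetsov component. Over $\C$ it is the derived category of a $K3$ surface exactly when $Y$ has a class of admissible discriminant \cite{AT,BLM}. For a line $l\subset Y$ and $i=1,2$, let $\lambda_i$ be the class of the projection of $\str_l(i)$ to $\cA_Y$. Given an equivalence $\Psi:D^b(S)\ra\cA_Y$, we call $L_i=\det\Psi^{-1}(\lambda_i)$ the \emph{associated line bundles}. We denote the Mukai vectors of $\Psi^{-1}(\lambda_1+\lambda_2)$ and $\Psi^{-1}(\lambda_2-\lambda_1)$ by
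\[(r,c,s)\quad\mbox{and}\quad(r',c',s'),\]
so that $c=L_1+L_2$ and $c'=L_2-L_1$. We write $\Psi^H$ for the induced map on cohomology.

A Galois invariant divisor class $D$ comes from a line bundle over $K$ if and only if an obstruction $\partial D\in\Br(K)$ vanishes. For a model $X/K$ of a cubic fourfold put $\beta(X)=\partial h$. Such a model lies in a Severi--Brauer fivefold, and it is a cubic hypersurface in $\Ps^5_K$ if and only if $\beta(X)=0$. Our main result is the following.

\begin{Thm}\label{mainthm}
Let $K$ be any field, $S/K$ a $K3$ surface, $Y$ a cubic fourfold over the separable closure $\oK$, and $\Psi:D^b(S_{\oK})\ra\cA_Y$ an equivalence. Then $Y$ has a model $X/K$ for which $\Psi^H$ is Galois equivariant if and only if the classes of $L_1$ and $L_2$ are Galois invariant. This model is unique and has the following properties.
\begin{enumerate}
\item There is an isomorphism of rational Chow motives over $K$
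\[\mh(X)\cong\mh(S)(-1)\oplus\one\oplus\one(-2)\oplus\one(-4).\]
In particular $H^4(X_{\oK},\Q_\ell)\cong H^2(S_{\oK},\Q_\ell)(-1)\oplus\Q_\ell(-2)$.
\item We have $3\beta(X)=0$ and
\begin{equation}\label{beta}
\beta(X)=(s'-r'-c\cdot c')\,\partial c+(s-r-\tfrac12c^2)\,\partial c'.
\end{equation}
In particular, if $L_1$ and $L_2$ descend to $K$, then $X$ is a cubic in $\Ps^5_K$.
\item If $K$ has characteristic zero, there is an equivalence $D^b(S)\cong\cA_X$ defined over $K$.
\end{enumerate}
\end{Thm}

This contains the theorem of \cite{HK}, without the rational point (Corollary~\ref{corHilb}). It also applies to every associated pair $Y$, $(S,f)$ with $f$ invariant. There one finds $\beta(X)=\pm\partial f$, which vanishes automatically when $3\mid d$ (Corollary~\ref{corHassett}). The class $\beta(X)$ can be non-zero over every number field.

In the opposite direction no Brauer obstruction survives.

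\begin{Thm}\label{converse}
Let $K$ have characteristic zero and let $X/K$ be a model of a cubic fourfold. There exist a $K3$ surface $S/K$ and an equivalence $D^b(S)\cong\cA_X$ over $K$ if and only if $\CH^2(X_{\oK})$ contains a Galois invariant class of admissible discriminant.
\end{Thm}

If one only compares the transcendental parts $T_\ell$ of the cohomology, that is, the $L$-series up to Artin factors, then more discriminants are allowed. The exact range is given by the condition that Huybrechts \cite{HuCat} found for twisted $K3$ surfaces over $\C$.

\begin{Thm}\label{range}
For $d>6$ with $d\equiv0,2\bmod6$ the following are equivalent.
\begin{enumerate}
\item Every prime $p\equiv2\bmod3$ occurs in $d/2$ with even exponent.
\item For every cubic fourfold $X$ over a number field $K$ with a Galois invariant class of discriminant $d$, there is a $K3$ surface $S/K$ such that $T_\ell(X)\cong T_\ell(S)(-1)$ for all $\ell$.
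\end{enumerate}
\end{Thm}

Let us compare this with earlier work. For Hilbert squares the rational point can also be removed by Charles' observation \cite{Ch} that polarized isomorphisms of Fano varieties come from the cubics. Period maps over $\Q$ were constructed by Madapusi Pera \cite{MP} and by Ito \cite{It}, who treats cubics with complex multiplication. B\"ulles \cite{Bu} compared the motives of cubics and $K3$ surfaces over $\C$. Fu and Vial \cite{FV} did so over any field, assuming that an equivalence over that field is given. Auel and Petok \cite{AP} use point counts to obstruct such equivalences. We know of no earlier criterion for their existence over non-closed fields.

Several ideas below are borrowed. The invariance of stability conditions is used as in Ouchi's work \cite{Ou} on automorphism groups. Deforming Fourier--Mukai kernels is the method of Addington and Thomas \cite{AT}, and lifting them to characteristic zero is that of Lieblich and Olsson \cite{LO}. We do not prove Theorem~\ref{mainthm}(3) or Theorem~\ref{converse} in positive characteristic.

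Section~\ref{sec_geo} collects known facts. In Section~\ref{sec_moduli} we construct $K3$ surfaces over $K$ as moduli spaces. Section~\ref{sec_descent} contains the descent in characteristic zero, and Section~\ref{sec_p} reduces positive characteristic to that case. Motives and $L$-series are treated in Section~\ref{sec_L}. Section~\ref{sec_ex} gives an example with $\beta(X)\ne0$.

\subsection{Convention} We write $G=\Gal(\oK/K)$ and $\overline Z=Z_{\oK}$. Cubic fourfolds are smooth, and equivalences are of Fourier--Mukai type. For a model $X$, the category $\cA_X$ consists of the complexes whose base change lies in $\cA_{\oX}$. Equivariance refers to $\bigoplus_iH^{2i}(-,\Q_\ell(i))$ for all $\ell$ invertible in $K$. A complex is \emph{invariant} if it is isomorphic to its Galois conjugates.

\section{Geometry of the Kuznetsov component}\label{sec_geo}

Mutating $\str_l(i)$ through $\str(2),\str(1),\str$ gives
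\begin{equation}\label{lambda}
\begin{split}
\lambda_1&=[\str_l(1)]-[\str(1)]+4[\str],\\
\lambda_2&=[\str_l(2)]-[\str(2)]+4[\str(1)]-6[\str].
\end{split}
\end{equation}
Thus $(\rk,\deg)$ is $(3,-1)$ for $\lambda_1$ and $(-3,2)$ for $\lambda_2$, where $c_1=\deg\cdot h$. The class $\lambda_2-\lambda_1$ is the projection of the class of a point.

Let $N(Y)$ be the numerical Grothendieck group of $\cA_Y$ with the pairing $\langle\,,\rangle=-\chi$. It does not change under extensions of algebraically closed fields. The $\lambda_i$ span a primitive sublattice $A_2$, with $\lambda_i^2=2$ and $\langle\lambda_1,\lambda_2\rangle=-1$.

Over $\C$, the topological $K$-theory of $\cA_Y$ is an even unimodular lattice $\tH(Y)$ of signature $(4,20)$ with a Hodge structure \cite[\S2]{AT}. The complement $A_2^\perp$ is $H^4(Y,\Z)_{\rm prim}$ up to sign and twist, and the Hodge classes form $N(Y)$ \cite[Theorem 29.2]{BLM}. Equivalences induce Hodge isometries. On the Mukai lattice $\tH(S)$ of a $K3$ surface let $\iota(r,c,s)=(r,-c,s)$. Let $W(S)$ be the group generated by the reflections in smooth rational curves.

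\begin{Prop}\label{known}
Let $Y,Y'$ be complex cubic fourfolds and $S,S'$ complex projective $K3$ surfaces.
\begin{enumerate}
\item A Hodge isometry $\tH(Y)\ra\tH(Y')$ preserving $\lambda_1$ and $\lambda_2$ is induced by a unique isomorphism $Y\ra Y'$.
\item $N(Y)$ contains a hyperbolic plane if and only if $Y$ has a class of admissible discriminant.
\item If $\gamma:\tH(S)\ra\tH(Y)$ is a Hodge isometry, then $\gamma$ or $\gamma\iota$ is induced by an equivalence.
\item A Hodge isometry $H^2(S,\Z)\ra H^2(S',\Z)$ preserving the positive cones is uniquely of the form $g_*w$, with $g$ an isomorphism and $w\in W(S)$.
\end{enumerate}
\end{Prop}
\begin{proof}
In (1), the restriction to $A_2^\perp$ respects the natural identification of the discriminant groups. It therefore extends to a Hodge isometry of $H^4$ preserving $h^2$, and the strong Torelli theorem applies \cite{Vo}, \cite[Proposition 1.3]{Zh}. Part (2) is \cite[Theorem 3.1]{AT}. In (3), $\cA_Y$ is the derived category of some $K3$ surface by (2) and \cite[Corollary 29.7]{BLM}, so the claim is the derived Torelli theorem \cite[\S10.2]{HuFM}. Part (4) is the Torelli theorem for $K3$ surfaces, together with the fact that $W(S)$ permutes the chambers of the positive cone simply transitively.
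\end{proof}

\begin{Lem}\label{algebraic}
Let $K\subset\C$, let $S/K$ be a $K3$ surface and $Y/\C$ a cubic fourfold, and let $\gamma:\tH(S_\C)\ra\tH(Y)$ be a Hodge isometry. Then $Y$ is defined over $\oK$, and $\gamma$ or $\gamma\iota$ is induced by an equivalence over $\oK$.
\end{Lem}
\begin{proof}
Take an equivalence $\Psi$ as in Proposition~\ref{known}(3). Spread $(Y,\Psi)$ out to a family $(Y_b,\Psi_b)$ over an irreducible $\oK$-variety $B$. The classes $(\Psi_b^H)^{-1}\lambda_i$ are constant on $B(\C)$. For $b\in B(\oK)$, Proposition~\ref{known}(1) then identifies $(Y_{b,\C},\Psi_b^H)$ with $(Y,\Psi^H)$.
\end{proof}

Let $Z/K$ be smooth, projective and geometrically connected. We say that a perfect complex $E$ on $\overline Z$ \emph{has twist} $\alpha\in\Br(K)$ if it is the base change of an $\alpha$-twisted complex on $Z$. Twists add under tensor products and are preserved by derived pullback and pushforward. The line bundle $\det E$ has twist $\rk(E)\alpha$. An invariant line bundle $D$ has the unique twist $\partial D$, and the sequence
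\begin{equation}\label{HS}
\Pic(Z)\ra\Pic(\overline Z)^G\stackrel{\partial}{\ra}\Br(K)\ra\Br(K(Z))
\end{equation}
is exact. If $Z(K)\ne\emptyset$ then $\partial=0$. Considering $\det R\Gamma(D)$ we get
\begin{equation}\label{chi}
\chi(D)\,\partial D=0.
\end{equation}

The simple complexes on $Z$ without negative self-extensions form a $\mathbf G_m$-gerbe over an algebraic space $\Spl_Z$, locally of finite type over $K$ \cite[Corollary 4.3.3]{Li}. An invariant complex of this kind defines a $K$-point of $\Spl_Z$. Hence it has a twist, and it descends if this twist is zero. This applies to invariant kernels $\cE$ of equivalences $D^b(\oS)\ra\cA_{\oX}$, since $\Ext^i(\cE,\cE)=\HH^i(\oS)$.

\section{Moduli of stable objects}\label{sec_moduli}

We use the following results on a complex cubic fourfold $Y$.

\begin{Thm}\label{stab}
\begin{enumerate}
\item The conic bundle given by projection from a general line of $Y$ defines a stability condition $\sigma_0$ on $\cA_Y$, with the support property for $N(Y)$. For a fixed value of the real parameter in the construction, it does not depend on the line.
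\item Let $v\in N(Y)$ be primitive and isotropic. Let $\sigma$ be near $\sigma_0$ and $v$-generic, that is, without strictly semistable objects of class $v$. Then the stable objects of class $v$ and fixed phase form a projective $K3$ surface $M_\sigma(v)$. A quasi-universal family induces a Hodge isometry $\theta:v^\perp/\Z v\ra H^2(M_\sigma(v),\Z)$.
\item If moreover $\langle u,v\rangle=-1$ for some $u\in N(Y)$, then a universal family exists and induces an equivalence $D^b(M_\sigma(v))\ra\cA_Y$.
\end{enumerate}
\end{Thm}
\begin{proof}
For (1) see \cite[Theorem 1.2 and \S9]{BLMS} and \cite[Proposition 2.6]{LPZ}. For (2) and (3) see \cite[Theorem 29.2 and the proof of Corollary 29.7]{BLM}.
\end{proof}

\begin{Lem}\label{moduliK}
Let $K\subset\C$ be finitely generated and let $X/K$ be a model of a cubic fourfold. Let $v\in N(\oX)^G$ be primitive and isotropic. Let $\sigma$ be $v$-generic and sufficiently near $\sigma_0$, with $G$-invariant central charge. Then $M_\sigma(v)=M_\C$ for a $K3$ surface $M/K$ which is open in $\Spl_X$.
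\end{Lem}
\begin{proof}
The group $\Aut(\C/K)$ acts on the triangulated category $\cA_{X_\C}$, and so acts isometrically on its slicings. The construction of $\sigma_0$ is algebraic: an element $\tau$ carries the stability condition built from $l$ to the one built from $\tau l$. Hence $\tau$ fixes $\sigma_0$. If the slicing of $\sigma$ has distance less than $1/2$ from that of $\sigma_0$, then $\sigma$ and $\tau\sigma$ have the same central charge and slicings at distance less than $1$. They are then equal by \cite[Lemma 6.4]{Br}.

The morphism from the smooth surface $M_\sigma(v)$ to $(\Spl_X)_\C$ is injective, and bijective on tangent spaces. So it is an open immersion. Its image is stable under $\Aut(\C/K)$ and therefore comes from an open subspace $M$ of $\Spl_X$. Since $M_\C$ is a projective $K3$ surface, so is $M$.
\end{proof}

\begin{Prop}\label{existM}
Let $K$ have characteristic zero and let $X/K$ be a model of a cubic fourfold. Let $u,v\in N(\oX)^G$ be isotropic with $\langle u,v\rangle=-1$. Then there are a $K3$ surface $M/K$ and an equivalence $D^b(\oM)\ra\cA_{\oX}$ with invariant kernel which sends $(1,0,0)$ to $u$ and $(0,0,1)$ to $v$.
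\end{Prop}
\begin{proof}
The data come from a finitely generated subfield, so we may assume that $K\subset\C$ is finitely generated. Put $N=N(\oX)$, and let $\pi:N_\Q\ra N_\Q^G$ be the averaging map. Near the central charge of $\sigma_0$ choose an invariant $Z$ such that $Z(v)\neq0$ and
\[Z(x)\notin\mathbf R\,Z(v)\quad\mbox{for all }x\in N_\Q^G\setminus\Q v.\]
This only excludes countably many proper real algebraic subsets. Let $\sigma$ be the deformation of $\sigma_0$ with central charge $Z$.

Suppose $x$ is the class of a stable factor of a strictly semistable object of class $v$. Then $Z(\pi x)=Z(x)=aZ(v)$ with $0<a<1$, so $\pi x=av$. But $-a=\langle\pi x,u\rangle=\langle x,u\rangle$ is an integer. This contradiction shows that $\sigma$ is $v$-generic. Let $M$ be given by Lemma~\ref{moduliK}.

The moduli gerbe is trivial over $M_\C$, hence over $\oM$. Let $\cE$ be a universal family on $\oM\times\oX$. The corresponding equivalence sends $(0,0,1)$ to $v$. The preimage of $u$ is isotropic of rank one, so it has the form $(1,D,D^2/2)$. After tensoring $\cE$ with a line bundle from $\oM$ we have $D=0$, and this condition determines $\cE$ up to isomorphism. Every conjugate of $\cE$ is a universal family satisfying the same condition. Hence $\cE$ is invariant.
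\end{proof}

\section{Descent}\label{sec_descent}

The condition in Theorem~\ref{mainthm} is necessary over any field, because the Chern characters of the $\lambda_i$ are polynomials in $h$. The model is unique, because the cohomology of $Y$ is spanned by the image of $\Psi^H$ and the powers of $h$, and $\Aut(Y)$ acts faithfully on $H^4(Y,\Q_\ell)$ in every characteristic \cite[Theorem 1.2]{Pa}.

In the rest of this section $K$ has characteristic zero and $S,Y,\Psi$ are as in Theorem~\ref{mainthm}, with $L_1,L_2$ invariant. In the next two proofs we may again assume that $K\subset\C$ is finitely generated. The first is a standard application of the Torelli theorem.

\begin{Prop}\label{model}
$Y$ has a model $X/K$ for which $\Psi^H$ is equivariant.
\end{Prop}
\begin{proof}
For $\tau\in G$ consider the conjugate equivalence ${}^\tau\Psi:D^b(\oS)\ra\cA_{{}^\tau Y}$. Since the Mukai vectors of the $\Psi^{-1}(\lambda_i)$ are invariant, ${}^\tau\Psi\circ\Psi^{-1}$ preserves $\lambda_1$ and $\lambda_2$. By Proposition~\ref{known}(1) there is a unique isomorphism $g_\tau:Y\ra{}^\tau Y$ with
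\[g_{\tau*}\circ\Psi^H=({}^\tau\Psi)^H.\]
It is defined over $\oK$, because the scheme of isomorphisms is finite. The equation can be read in $\ell$-adic cohomology, where it can be conjugated. Uniqueness then gives $g_{\rho\tau}={}^\rho g_\tau\circ g_\rho$. It also shows that $g_\tau$ is the identity when $\tau$ fixes a field of definition of $(Y,\Psi)$. This descent datum is effective since $\omega_Y^{-1}$ is ample, and the equation says that $\Psi^H$ is equivariant.
\end{proof}

The kernel of $\Psi$ need not be invariant, since one can compose $\Psi$ with the square of any spherical twist. We therefore replace it.

\begin{Prop}\label{invkernel}
There is an equivalence $D^b(\oS)\ra\cA_{\oX}$ with invariant kernel which induces $\Psi^H$.
\end{Prop}
\begin{proof}
Apply Proposition~\ref{existM} to $u=\Psi^H(1,0,0)$ and $v=\Psi^H(0,0,1)$. We obtain $M/K$ and $\Phi:D^b(\oM)\ra\cA_{\oX}$. The equivalence $\Phi^{-1}\Psi$ is the identity on $H^0\oplus H^4$ and induces an equivariant Hodge isometry on $H^2$. Equivalences between $K3$ surfaces preserve the orientation of the four positive directions \cite{HMS}, so this isometry preserves the positive cones. Write it as $g_*w$, as in Proposition~\ref{known}(4). The isomorphism $g$ is defined over $\oK$, as $S$ has no vector fields. By uniqueness both $g$ and $w$ are $G$-invariant.

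It remains to lift $w$ invariantly. The reflections $s_C$ in smooth rational curves are Coxeter generators of $W(\oS)$. For $C\ne C'$ the order of $s_Cs_{C'}$ is $2$, $3$ or $\infty$ according as $C\cdot C'$ is $0$, $1$ or larger. The spherical twist $T_C$ in $\str_C(-1)$ induces $s_C$ on $H^2$ and the identity on $H^0\oplus H^4$. These twists satisfy the corresponding braid relations \cite{ST}.

For a reduced expression $w=s_{C_1}\cdots s_{C_n}$ put $T_w=T_{C_1}\cdots T_{C_n}$. Any two reduced expressions are related by braid moves (Matsumoto's theorem), so the kernel of $T_w$ depends only on $w$. Conjugating a reduced expression of $w$ gives another one, so this kernel is invariant. Now $\Phi\circ g_*\circ T_w$ has the required properties.
\end{proof}

From now on we assume that the kernel $\cE$ of $\Psi$ is invariant. Let $\alpha\in\Br(K)$ be its twist and put $\beta=\beta(X)$.

\begin{Prop}\label{betaprop}
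We have $3\beta=0$, and formula \eqref{beta} holds.
\end{Prop}
\begin{proof}
The first claim follows from $\omega_{\oX}=\str(-3)$. Let $x\in\oS$ and $y\in\oX$ be points, and let $\Psi^L$ be the left adjoint of $\Psi$. The restriction of $\cE$ to $\oS\times y$ is $(\Psi^L\str_y)^\vee[4]$, so its determinant is $-c'$. The complexes $\Psi(\str)$, $\Psi(\str(c))$ and $\cE$ have twists $\alpha$, $\alpha+\partial c$ and $\alpha$. Taking determinants gives
\begin{align*}
\deg\Psi(\str)\,\beta&=\rk\Psi(\str)\,\alpha,\\
\deg\Psi(\str(c))\,\beta&=\rk\Psi(\str(c))\,(\alpha+\partial c),\\
\deg\Psi(\str_x)\,\beta-\partial c'&=\rk\Psi(\str_x)\,\alpha.
\end{align*}
Put $m=s-r-c^2/2$. The class $(r-1)[\str]+[\str(c)]+m[\str_x]$ has Mukai vector $(r,c,s)$. Its image $\lambda_1+\lambda_2$ has rank $0$ and degree $1$. Adding the three equations with coefficients $r-1$, $1$ and $m$, we find
\[\beta=\rk\Psi(\str(c))\,\partial c+m\,\partial c'.\]
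By adjunction,
\[\rk\Psi(\str(c))=\chi(\Psi^L\str_y,\str(c))=s'+r'(c^2/2+1)-c\cdot c'.\]
Since $(c^2/2+2)\partial c=0$ by \eqref{chi}, the formula follows.
\end{proof}

\begin{Prop}\label{alphaprop}
There is an equivalence $D^b(S)\cong\cA_X$ over $K$.
\end{Prop}
\begin{proof}
We first show that $\alpha=0$ if $S(K)\neq\emptyset$. In this case $\partial=0$ on $S$, so $\beta=0$. Moreover there is a complex $E$ on $S$, a sum of shifts of line bundles and skyscraper sheaves, such that $\Psi(E)$ has class $\lambda_1$. The complex $\Psi(E)$ has twist $\alpha$, and its determinant gives $3\alpha=0$.

Let $p,q$ be the projections from the universal line to $F(X)$ and $X$. The complex $Rp_*q^*\Psi(E)$ has twist $\alpha$ and rank $\rk\lambda_1+\deg\lambda_1=2$. As $\ch(\lambda_1)$ is a polynomial in $h$, Grothendieck--Riemann--Roch shows that its determinant is a rational multiple of the Pl\"ucker class. That class is primitive in the torsion-free group $\Pic F(\oX)$, since its fourth power is $108$ \cite{AK,BD}. The determinant is thus an integral multiple of it, and descends to $K$. Hence $2\alpha=0$, and so $\alpha=0$.

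In general we apply this over the field $K(S)$ and find that $\alpha$ vanishes there. By \eqref{HS}, $\alpha=\partial D$ for some $D\in\Pic(\oS)^G$. Then $\cE\otimes\str(-D)$ has twist zero and descends to $S\times X$. It defines an equivalence onto $\cA_X$, since this can be checked over $\oK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
An equivalence over $K$ gives a hyperbolic plane in $N(\oX)^G$. Conversely, such a plane gives an equivalence over $K$ by Propositions~\ref{existM} and~\ref{alphaprop}.

To compare this with the stated condition we may assume $K\subset\C$. The lattice $N(\oX)^G$ is primitive and contains $A_2$. By the local Torelli theorem, $X_\C$ has a deformation $Y'$ with $N(Y')=N(\oX)^G$. The algebraic classes in $H^4(Y',\Q)$ are then exactly the invariant algebraic classes of $\oX$. Now apply Proposition~\ref{known}(2) to $Y'$.
\end{proof}

\section{Positive characteristic}\label{sec_p}

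We first show that the cubic and the equivalence follow every deformation of $(S,L_1,L_2)$.

\begin{Lem}\label{lift}
Let $R$ be a complete noetherian local ring with residue field $k$, and let $\cS/R$ be a projective family of $K3$ surfaces with special fibre $S$. Let $Y\subset\Ps^5_k$ be a cubic fourfold containing a line $l$, and let $\cE$ be the kernel of an equivalence $\Psi:D^b(S)\ra\cA_Y$. If $L_1$ and $L_2$ extend to $\cS$, then $Y$ and $\Psi$ extend over $R$.
\end{Lem}
\begin{proof}
Let $p,q$ be the projections of $S\times Y$ and put
\[E_i=Rp_*(\cE\otimes q^*\str_l(i)^\vee)=(\Psi^L\str_l(i))^\vee,\]
so that $\det E_i=L_i^{-1}$. Consider
\begin{equation}\label{obs}
H^1(Y,T_Y)\stackrel{a}{\longrightarrow}\Ext^2(\cE,\cE)\stackrel{(t_1,t_2)}{\longrightarrow}H^2(S,\str_S)^2.
\end{equation}
Here $a$ is the product with the Atiyah class, and $t_i$ is the natural map to $\Ext^2(E_i,E_i)$ followed by the trace. The first term has dimension at least $20$, by semicontinuity. The middle term is $\HH^2(S)$, of dimension at most $h^2(\str_S)+h^1(T_S)+h^0(\wedge^2T_S)=22$.

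\emph{The map $(t_1,t_2)$ is surjective.} The space $\HH^2(S)=\Hom(L\Delta^*\str_\Delta,\str_S[2])$ is Serre dual to $\HH_0(S)=H^0(L\Delta^*\str_\Delta)$. Under this duality $t_i$ is the Hochschild Chern character of $E_i$ (cf.\ \cite{CW}). This Chern character is additive and compatible with duals and with Fourier--Mukai functors. A relation $b_1t_1+b_2t_2=0$ therefore gives $b_1\ch(\lambda_1)+b_2\ch(\lambda_2)=0$ in $\HH_0(Y)$.

The $j$-th power of the universal Atiyah class defines a map $\HH_0(Y)\ra H^j(Y,\Omega^j_Y)$, with no denominators involved. It sends $\ch(\str(n))$ to $(nh)^j$, and for $j\le2$ it kills the classes of sheaves supported on $l$. By \eqref{lambda}, for $j=0,1,2$ we get
\[b_1(3,-h,-h^2)+b_2(-3,2h,0)=0.\]
The classes $h$ and $h^2$ are non-zero in Hodge cohomology, by the weak Lefschetz theorem for hypersurfaces, which follows from Bott's formula in any characteristic. Hence $b_1=0$. Then $3b_2=2b_2=0$, so $b_2=0$.

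\emph{The map $a$ is injective.} Let $\cP$ be the kernel on $Y\times Y$ of the projection $\Psi\Psi^L$. There is a triangle $\cB\ra\str_\Delta\ra\cP$, where $\cB$ is the restriction of the truncated Beilinson complex
\[\Omega^2_{\Ps^5}\boxtimes\str\ra\Omega^1_{\Ps^5}(-1)\boxtimes\str(1)\ra\str(-2)\boxtimes\str(2).\]
Indeed, the cone takes values in $\cA_Y$, because $\str(n)$ has the same cohomology on $Y$ and on $\Ps^5$ for $|n|\le2$.

Apply $\Delta^!=L\Delta^*(-)\otimes\str(3)[-4]$. We have $L\Delta^*\cB=\bigoplus_{j\le2}\Omega^j_{\Ps^5}|_Y[j]$, and the map to $\mathcal H^{-j}(L\Delta^*\str_\Delta)=\Omega^j_Y$ is the restriction of forms. The kernel of $\Omega^2_{\Ps^5}(3)|_Y\ra\Omega_Y^2(3)$ is $\Omega^1_Y$. So we obtain an exact sequence
\[0\ra T_Y\ra\mathcal H^1(\Delta^!\cP)\ra\Omega^1_Y\ra0.\]
As $H^0(\Omega^1_Y)=0$, the space $H^1(T_Y)$ injects into $H^1(\mathcal H^1(\Delta^!\cP))$. This injection factors through $H^2(\tau_{\le1}\Delta^!\cP)$, by means of the universal Atiyah class $T_Y[-1]\ra\Delta^!\str_\Delta$. Moreover
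\[H^2(\tau_{\le1}\Delta^!\cP)\subset H^2(\Delta^!\cP)=\Hom(\str_\Delta,\cP[2]).\]
Thus for $\xi\ne0$ the composite $\str_\Delta\stackrel{\xi}{\ra}\str_\Delta[2]\ra\cP[2]$ is non-zero. By naturality, the product of $\xi$ with the Atiyah class of $\cP$ along the second factor is non-zero. This product is the convolution of $a(\xi)$ with the kernel of $\Psi^L$, so $a(\xi)\ne0$.

\emph{Lifting.} Let $A'\ra A$ be a small extension of artinian quotients of $R$ with kernel $k$, and suppose that $Y,l,\cE$ have been lifted to $A$. Choose a lift $Y'$ of the cubic to $A'$. The line lifts, since the relative Fano scheme is smooth \cite{AK}. Let $o\in\Ext^2(\cE,\cE)$ be the obstruction to lifting the kernel \cite{Li}.

Obstruction classes are compatible with pushforward and with tensoring by liftable complexes, and the trace of an obstruction is the obstruction of the determinant \cite{LOtr}. So $t_i(o)$ is the obstruction to extending the determinant of the given lift of $E_i$. Since $H^1(\str_S)=0$, this determinant is the restriction of the extension of $L_i^{-1}$ to $\cS$. Hence $t_i(o)=0$.

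Changing $Y'$ by $\xi\in H^1(T_Y)$ changes $o$ by $a(\xi)$, up to sign \cite{HT}. The same argument for the trivial deformation of $S$ over $k[\varepsilon]$ thus gives $t_i\circ a=0$. By counting dimensions, \eqref{obs} is exact. We can therefore choose $Y'$ with $o=0$. It is again a cubic, because $H^2(\str_Y)=H^1(\str_Y(1))=0$.

In the limit we get a cubic over $R$ and a formal kernel, which is algebraic by \cite[Proposition 3.6.1]{Li}. That it gives an equivalence onto the Kuznetsov component amounts to the vanishing of certain perfect complexes on proper $R$-schemes. This can be checked on the special fibre.
\end{proof}

Now let $K$ have characteristic $p>0$, and let $S,Y,\Psi$ be as in Theorem~\ref{mainthm}, with $L_1,L_2$ invariant. Let $\Lambda\subset\Pic(\oS)^G$ be the saturation of the span of $L_1$, $L_2$ and an invariant ample class. Its rank $n$ is at most $3$. Let $R$ be the universal deformation ring, over a Cohen ring of $K$, of $S$ together with these sections of its Picard functor. It carries a projective family $\cS$.

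\begin{Lem}\label{ufd}
Every finite \'etale local extension $R'$ of $R$ is a factorial domain of characteristic zero.
\end{Lem}
\begin{proof}
Factoriality descends along flat local homomorphisms, so we may assume that $K$ is algebraically closed and $R'=R$. Then $R$ is a quotient of $W(K)[[x_1,\dots,x_{20}]]$ by $n$ equations \cite{De}. It is a complete local ring of the moduli stack of $K3$ surfaces with a primitive embedding of $\Lambda$. This stack is smooth of relative dimension $20-n$ wherever the Chern classes of a basis of $\Lambda$ are independent in $H^1(\Omega^1)$. This includes all points of characteristic zero.

We bound the remaining locus by an argument of Ogus \cite{Og}. Let $B$ be one of its reduced components and let $\kappa$ be an algebraic closure of the function field of $B$. Let $V\subset F^1H^2_{\rm dR}$ be the image of $\Lambda\otimes\kappa$. We claim that $V$ contains the line $F^2$.

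If not, the maps from $\Lambda\otimes\kappa$ to $H^2_{\rm dR}$ and to $H^1(\Omega^1)$ have the same non-zero kernel. The Cartier operator turns a relation $\sum a_jc_1(D_j)=0$ in $H^2_{\rm dR}$ into the relation $\sum a_j^{1/p}c_1(D_j)=0$ in $H^1(\Omega^1)$. The common kernel is therefore defined over $\F_p$. This contradicts the injectivity of $\Pic/p\ra H^2_{\rm dR}$ \cite[\S1]{Og}, and proves the claim.

The space $V$ is horizontal, so the injective Kodaira--Spencer map of $B$ takes values in $\Hom(F^2,V/F^2)$. Hence $\dim B\le2$. Every component of $\spec R$ has dimension at least $21-n\ge18$, and so meets the smooth locus. Thus $R$ is a complete intersection, it is regular in codimension $3$, and $p\neq0$ in $R$. By Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA} it is factorial.
\end{proof}

\begin{Prop}\label{modelp}
$Y$ has a model $X/K$ for which $\Psi^H$ is equivariant, and Theorem~\ref{mainthm}(2) holds.
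\end{Prop}
\begin{proof}
Choose a finite Galois extension $K'/K$, with group $\Gamma$, over which $Y\subset\Ps^5$, a line, the kernel and the line bundles in $\Lambda$ are defined. Let $R'/R$ be the corresponding \'etale extension, and $Q'/Q$ the extension of fraction fields. By Lemma~\ref{lift}, $Y$ extends to a cubic $\cY/R'$ together with $\Psi$.

The associated line bundles of the generic fibre are invariant over $Q$, by the definition of $R$. Proposition~\ref{model} gives a descent datum on $\cY_{Q'}$ relative to $Q'/Q$. The scheme of isomorphisms between two families of cubic fourfolds is finite over the base \cite[\S11.8]{KS}, and $R'$ is normal. So the datum extends to $\cY$ and defines a family $\cX/R$. Let $X$ be its special fibre. The map $\Psi^H$ is a morphism of lisse sheaves on $\spec R'$. It is $\Gamma$-equivariant at the generic point, hence everywhere.

Both sides of \eqref{beta} are defined for $\cS$ and $\cX$, as elements of $H^2(\Gamma,R'^*)\subset\Br(R)$. They agree in $H^2(\Gamma,Q'^*)$ by Propositions~\ref{invkernel} and~\ref{betaprop}. By Lemma~\ref{ufd}, $Q'^*/R'^*$ is a permutation module, so $H^1(\Gamma,Q'^*/R'^*)=0$. The two sides therefore agree over $R$, and hence over $K$. As before, $3\beta(X)=0$ because $\omega_{\oX}=\str(-3)$.
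\end{proof}

\section{Motives and $L$-series}\label{sec_L}

\begin{proof}[End of the proof of Theorem~\ref{mainthm}]
Only (1) remains. We argue as in \cite{Bu,FV}, with an additional averaging step. Chow groups have rational coefficients. Let $k\supset\oK$ be algebraically closed of infinite transcendence degree.

Since $\CH_0(X_k)=\Q$ and $X$ has no odd cohomology, the decomposition of the diagonal \cite{BS} (with alterations in characteristic $p$) shows that homologically trivial cycles on $X_k$ occur only in codimension $3$. The complement of $\cA_{X_k}$ is generated by three exceptional objects. So $\Psi$ induces a bijection
\begin{equation}\label{chow}
\CH^2(S_k)_{\rm hom}\ra\CH^3(X_k)_{\rm hom},
\end{equation}
given by the codimension $3$ component $z$ of the Mukai vector of its kernel.

Every conjugate of $z$ induces the same map. Indeed, $\Psi^{-1}\circ{}^\tau\Psi$ acts trivially on cohomology, and in characteristic zero such an autoequivalence of a $K3$ surface acts trivially on Chow groups \cite{HuCh}. In characteristic $p$, Lemma~\ref{ufd} over $k$ provides a map from $R'$ to a complete discrete valuation ring of characteristic zero with residue field $k$. Both equivalences and every point of $S_k$ lift to this ring, and the claim follows by specialization. Hence \eqref{chow} is also induced by the average of the conjugates of $z$, which is defined over $K$.

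Splitting off the algebraic classes gives decompositions over $K$
\begin{align*}
\mh(S)&=\one\oplus\one(-2)\oplus\ma(S)(-1)\oplus\mt(S),\\
\mh(X)&=\textstyle\bigoplus_{i=0}^4\one(-i)\oplus\ma(X)(-2)\oplus\mt(X).
\end{align*}
Here $\ma(S)$ and $\ma(X)$ are the Artin motives of $\Pic(\oS)_\Q$ and of the primitive part of $\CH^2(\oX)$. The Chow groups of $\mt(S)_k$ and $\mt(X)_k$ are the two sides of \eqref{chow}. The equivariance of $\Psi^H$ gives $\ma(S)\oplus\one^2\cong\ma(X)\oplus\one^2$, so $\ma(S)\cong\ma(X)$.

The averaged cycle gives a morphism $\mt(S)(-1)\ra\mt(X)$ which is bijective on Chow groups over $k$. A morphism that is surjective on Chow groups over $k$ has a right inverse \cite[Theorem 3.18]{Vi}. The complementary summand has no Chow groups, so it vanishes by the same theorem. Thus $\mt(S)(-1)\cong\mt(X)$, and (1) follows.
\end{proof}

\begin{Cor}
Let $S$ and $X$ be as in Theorem~\ref{mainthm} or Theorem~\ref{converse}. If $K$ is a number field, then
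\[Z_K(X,s)=Z_K(S,s-1)\,\zeta_K(s)\,\zeta_K(s-2)\,\zeta_K(s-4),\]
including the cohomological Euler factors at the bad primes. If $K=\F_q$, then $X$ is a cubic in $\Ps^5_K$ and $\#X(\F_q)=1+q\,\#S(\F_q)+q^2+q^4$. \qed
\end{Cor}

\begin{Cor}\label{corHassett}
Let $K\subset\C$ and let $S/K$ be a $K3$ surface with an invariant primitive polarization $f$ of admissible degree $d$. Every complex cubic fourfold $Y$ associated with $(S_\C,f)$ has a model $X/K$ satisfying (1) and (3) of Theorem~\ref{mainthm}, with $\beta(X)=\pm\partial f$. If $3\mid d$, then $\partial f=0$ and $X$ is a cubic in $\Ps^5_K$.
\end{Cor}
\begin{proof}
The isometry $f^\perp\cong\langle h^2,T\rangle^\perp$ extends to a Hodge isometry $\tH(S_\C)\ra\tH(Y)$, by the uniqueness of primitive embeddings \cite[Theorem 1.14.4]{Ni}. The preimages of the $\lambda_i$ lie in $\Z\oplus\Z f\oplus\Z$. So Lemma~\ref{algebraic} and Theorem~\ref{mainthm} apply.

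Write $d=2e$, where $e$ is odd. By \eqref{chi} for $f$ and $2f$, the class $\partial f$ is killed by $e+2$ and $8e+4$, hence by $\gcd(e+2,12)$. (Compare \cite{Per}, where this bound is shown to be attained by the generic surface.) So $3\partial f=0$, and $\partial f=\beta(X)=0$ unless $e\equiv1\bmod3$.

Assume $e\equiv1$ and compute modulo $3$. Write $c=xf$, $y=s-r$, $z=s+r$, and likewise with primes. Formula \eqref{beta} becomes $\beta(X)=(xy'+x'y)\partial f$, and half the Mukai square becomes $x^2+y^2-z^2$. The classes $\lambda_1+\lambda_2$ and $\lambda_2-\lambda_1$ are orthogonal, primitive, and of squares $2$ and $6$. Hence $(x',y',z')\neq0$ and
\[x'^2+y'^2=z'^2,\qquad xx'+yy'=zz',\qquad x^2+y^2-z^2=1.\]
The first equation forces $z'\ne0$, and exactly one of $x',y'$ vanishes. By symmetry assume $y'=0$. Then $x^2=z^2$, so $y^2=1$ and $xy'+x'y=\pm1$.
\end{proof}

\begin{Cor}\label{corHilb}
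Let $K\subset\C$, let $S/K$ be a $K3$ surface, and let $\varphi:S^{[2]}_\C\ra F(Y)$ be an isomorphism. Let $D\in\Pic(\oS)$ be the component of the Pl\"ucker class orthogonal to the exceptional divisor. If $D$ is invariant, then $Y$ has a model $X/K$ as in Theorem~\ref{mainthm} for which $\varphi$ is defined over $K$. If $D$ descends to $K$, then $X$ is a cubic in $\Ps^5_K$.
\end{Cor}
\begin{proof}
The universal line induces a Hodge isometry $\lambda_1^\perp\cong H^2(F(Y),\Z)$, under which $\pm(\lambda_1+2\lambda_2)$ is the Pl\"ucker class \cite{Ad}. Likewise $(1,0,-1)^\perp\cong H^2(S_\C^{[2]},\Z)$. The discriminant groups have order two, so $\varphi_*$ extends to a Hodge isometry $\gamma:\tH(S_\C)\ra\tH(Y)$ with $\gamma(1,0,-1)=\lambda_1$. The equivalence given by Lemma~\ref{algebraic} has $L_1=0$ and $2L_2=\pm D$.

Theorem~\ref{mainthm} gives a model for which $\gamma$, and hence $\varphi_*$ on $H^2$, is equivariant. The variety $S^{[2]}$ has no vector fields, and its automorphisms act faithfully on $H^2$ \cite[Proposition 10]{Be}. So $\varphi$ is defined over $\oK$ and equals its conjugates. If $\partial D=0$, then \eqref{beta} gives $2\beta(X)=0$, hence $\beta(X)=0$.
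\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
A class of discriminant $d$ determines a subspace $N_d\cong(A_2\oplus\langle-3d\rangle)_\Q$ of $N(\oX)_\Q$. It is isotropic if and only if $d/2$ is a norm from $\Q(\sqrt{-3})$, which is condition (1).

Assume (1), embed $K$ in $\C$, and choose a primitive isotropic $v\in N(\oX)^G$. Take any $v$-generic $\sigma$ near $\sigma_0$. By Lemma~\ref{moduliK}, $M=M_\sigma(v)$ is defined over a finite extension of $K$ over which all of $N(\oX)$ is invariant. Choose a quasi-universal family over $\oK$. For $\tau\in G$ its conjugate is a quasi-universal family on ${}^\tau M=M_{\tau\sigma}(v)$. By Theorem~\ref{stab}(2), ${}^\tau\theta\circ\theta^{-1}$ is an integral Hodge isometry $H^2(M)\ra H^2({}^\tau M)$.

Take $0\ne x\in A_2\cap v^\perp$. The isometry sends the divisor class $\theta(x)$, which has positive square, to its conjugate. So it preserves the positive cones, and we can write it as $g_{\tau*}w_\tau$. Isomorphisms conjugate Weyl groups into Weyl groups, so uniqueness shows, as in Proposition~\ref{model}, that the $g_\tau$ form a descent datum. Let $S/K$ be the resulting $K3$ surface. The $w_\tau$ act trivially on transcendental classes. Hence $\theta$ gives $T_\ell(X)\cong T_\ell(S)(-1)$.

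Now suppose that (1) fails. Then $N_d\otimes\Q_\ell$ is anisotropic for some prime $\ell$. Take a family of cubics over a number field which dominates Hassett's divisor $\cC_d$ and carries a class $T$ of discriminant $d$. By the Torelli theorem its monodromy has finite index in the orthogonal group of $\langle h^2,T\rangle^\perp$. By Serre's form of Hilbert's irreducibility theorem \cite[\S10.6]{Se}, some closed fibre $X$ has Galois image open in the $\ell$-adic monodromy group. Then $T_\ell(X)$ is absolutely irreducible of dimension $21$.

Suppose $T_\ell(X)\cong T_\ell(S)(-1)$. By Schur's lemma the two quadratic forms are proportional. The space $T_\ell(S)$ is the complement of a vector in the hyperbolic space $H^2(\oS,\Q_\ell)$, so both forms have Witt index $10$. By Witt cancellation, the complement of $T_\ell(X)$ in the hyperbolic space $\tH(X_\C)\otimes\Q_\ell$ is isotropic. But this complement is $N_d\otimes\Q_\ell$, a contradiction.
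\end{proof}

\section{A twisted Pfaffian cubic}\label{sec_ex}

We finally show that Severi--Brauer varieties cannot be avoided in Theorem~\ref{mainthm}, even for Hilbert squares. Let $K$ be any number field and let $\alpha\in\Br(K)$ be the class of a division algebra $A$ of degree $3$. Vector spaces of twist $\alpha$ and dimension $3n$ correspond to $A$-modules of rank $n$.

Let $V$ be such a space of dimension $6$. Then $\wedge^2V^*$ has twist $-2\alpha=\alpha$ and corresponds to $A^5$. The graphs of $A$-linear maps $A^2\ra A^3$ give twisted subspaces $U\subset\wedge^2V^*$ of dimension $6$, and these are Zariski dense in the Grassmannian. For such a $U$, let $S$ be the variety of planes in $V$ on which all forms in $U$ vanish, and let $X\subset\Ps(U)$ be the locus of degenerate forms. Both are defined over $K$. By \cite{BD}, for general $U$ the surface $S$ is a $K3$ surface with a polarization $f$ of degree $14$, the cubic $\oX$ is smooth, and $F(\oX)\cong\oS^{[2]}$.

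The very general Pfaffian cubic has no non-trivial automorphisms. Indeed, its algebraic lattice has Gram matrix $\left(\begin{smallmatrix}3&4\\4&10\end{smallmatrix}\right)$, and the only isometry of this lattice fixing $h^2$ is the identity. On the transcendental lattice an automorphism acts by $\pm1$, and the action on the discriminant group $\Z/14$ excludes $-1$. Having no automorphisms is an open condition, so we may choose $U$ with $\Aut(\oX)=1$. Then $X$ is the only model of $\oX$ over $K$.

We have $H^0(\oS,f)=\wedge^2V^*/U$ and $H^0(\oX,h)=U^*$. Hence $\partial f=\alpha$ and $\beta(X)=-\alpha\neq0$, in agreement with Corollary~\ref{corHassett}. So $\oX$ has a model over $K$ whose $L$-series is computed by $S$, but it cannot be defined by a cubic form with coefficients in $K$.

\end{document}
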